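\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corol}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\m}{\mathbf{m}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\rN}{\mathrm{N}}
\newcommand{\rS}{\mathrm{S}}
\newcommand{\ed}{\mathrm{e}}
\newcommand{\Z}{\mathbb{Z}}

\title{Slit-slide-sew bijections for bipolar oriented maps\\ with prescribed face degrees}
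\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove bijectively a growth identity for bipolar oriented planar maps in which the degree of every face is prescribed. It contains the identities of Bettinelli, Fusy and Louf for quasi-triangulations and for general bipolar oriented maps. It leads to an analogue of Tutte's slicings formula, in which a two-row Kostka number replaces the product of binomial coefficients.

The proof combines their slit-slide-sew operation with a winding function for the rerooting operator. Winding functions also turn their three growth identities, including the one for Schnyder woods, into one-to-one correspondences computable in quadratic time.
\end{abstract}

\section{Introduction}

\subsection{Growth bijections and face degrees}

A \emph{growth bijection} explains a recursion between counting coefficients by a small surgery, which turns a marked object into a marked object of a neighboring size. R\'emy's procedure for binary trees~\cite{Rem85} is the prototype. This paper deals with growth bijections for planar maps that keep control of the degree of every face.

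The classical counting result at this level of precision is \emph{Tutte's slicings formula}~\cite{Tut62}. Consider the planar maps with $V$ vertices and $E$ edges whose faces $f_0,\dots,f_\ell$ have even degrees $d_0,\dots,d_\ell$, rooted at an edge having $f_0$ on its left. Their number is
\begin{equation}\label{slicings}
d_0\,\frac{(E-1)!}{V!}\,\prod_{i=0}^{\ell}\binom{d_i-1}{d_i/2}.
\end{equation}
Bettinelli~\cite{Bet20} explained this formula with \emph{slit-slide-sew} operations, which cut a map along a path and glue the two sides back with a shift. Operations of this type also appear in~\cite{Bet14,Lou19} and, on the torus, in~\cite{BK26}.

\bigskip
Bettinelli, Fusy and Louf~\cite{BFL24} brought the method to oriented maps. They proved three growth identities by combining a slit-slide-sew bijection with an average over the orbits of a rerooting operator. Their results have two limitations. The internal faces either are all triangles or have unspecified degrees, and no efficient way is given to compute the correspondence behind the averaging step. We remove the first limitation for bipolar oriented maps, which leads to an analogue of~\eqref{slicings}. We remove the second one for all three identities.

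\subsection{Families of oriented maps}

\paragraph{Bipolar oriented maps.}
Planar maps may have multiple edges. A \emph{bipolar oriented map} is a planar map endowed with an acyclic orientation having a single source~$\rS$ and a single sink~$\rN$, and with a distinguished \emph{root edge} going from $\rS$ to~$\rN$. The face on the left of the root edge and its vertices are \emph{external}; the other faces and vertices are \emph{internal}. We assume that there is at least one internal face, so that every face is bounded by a simple cycle.

\paragraph{Local rules.}
We use the following standard properties~\cite{FOR95}. The external edges other than the root form a directed path from $\rS$ to $\rN$, the \emph{right boundary}. Around a vertex other than $\rS$ and~$\rN$, the outgoing edges are consecutive. An internal face is bounded by two directed paths going from its \emph{bottom} to its \emph{top}. The \emph{left path} has the face on its right, and the \emph{right path} has it on its left. Their lengths are the \emph{left length} and the \emph{right length} of the face.

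An internal vertex~$v$ lies in the interior of exactly one left path, which leaves~$v$ by its rightmost outgoing edge. The corresponding face is said to be \emph{on the right of~$v$}.

\paragraph{Prescribed degrees.}
Let $j\ge2$ and $\ell\ge 1$, and let $\bd=(d_1,\dots,d_\ell)$ be a sequence of integers $d_i\ge 2$. We denote by $\cB_j(\bd)$ the set of bipolar oriented maps whose external face has degree~$j$ and whose internal faces are labeled $f_1,\dots,f_\ell$, with $f_i$ of degree~$d_i$. By Euler's formula, the numbers $k$ of internal vertices, $V$ of vertices and $E$ of edges of such a map satisfy
\begin{equation}\label{euler}
2k+j-2=\sum_{i=1}^\ell(d_i-2),\qquad V=k+j,\qquad E=k+j+\ell-1.
\end{equation}
We let $\cB_j^{\bullet i}(\bd)$ be the set of pairs $(\m,v)$, where $\m\in\cB_j(\bd)$ and $v$ is an internal vertex having $f_i$ on its right. Throughout, the cardinality of a family is denoted by the corresponding italic letter. If $L_i$ is the left length of~$f_i$, then
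\begin{equation}\label{marked}
B_j^{\bullet i}(\bd)=\sum_{\m\in\cB_j(\bd)}\big(L_i(\m)-1\big),\qquad\quad \sum_{i=1}^\ell B_j^{\bullet i}(\bd)=k\,B_j(\bd).
\end{equation}
Rooted maps have no symmetry. The number of maps with unlabeled faces, $n_r$ internal faces having degree~$r$, is thus $B_j(\bd)/\prod_r n_r!$.

\paragraph{Three classical families.}
The families of~\cite{BFL24} have unlabeled faces. Among the bipolar oriented maps with $k$ internal vertices and external degree~$j$, they are
\begin{itemize}
\item the set $\cT_{k,j}$ of \emph{quasi-triangulations}, whose internal faces have degree~$3$;
\item the set $\cB_{k,\ell,j}$ of maps with $\ell$ internal faces;
\item the set $\cS_{k,j}$ of maps whose internal faces have right length~$2$. These encode Schnyder woods~\cite{FPS09}.
\end{itemize}

\subsection{Enumeration}

\paragraph{Counting formulas.}
Extending results of Tutte~\cite{Tut73} and Baxter~\cite{Bax01}, Bousquet-M\'elou~\cite{BM11} obtained
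\begin{align}
T_{k,j}&=j(j-1)\frac{(3k+2j-4)!}{k!\,(k+j-1)!\,(k+j)!},\label{nbt}\\
B_{k,\ell,j}&=j(j-1)\frac{(k+\ell-2)!\,(k+\ell+j-2)!\,(k+\ell+j-3)!}{k!\,(k+j)!\,(k+j-1)!\,\ell!\,(\ell-1)!\,(\ell-2)!}\qquad(\ell\ge2).\label{nbb}
\end{align}
Both follow from a single formula, valid for all degrees. For $r\in\Z$, set
\[
K_r(\bd)=[q^r]\ (1-q)\prod_{i=1}^\ell P_{d_i-2}(q),\qquad\text{where } P_b(q)=1+q+\dots+q^b.
\]

\begin{thm}[Slicings formula]\label{thmformula}
If the number $k$ given by~\eqref{euler} is a nonnegative integer, then
\begin{equation}\label{formula}
B_j(\bd)=j\,\frac{(E-1)!}{V!}\,K_k(\bd)
\end{equation}
and, for $1\le i\le\ell$,
\begin{equation}\label{formulamarked}
B^{\bullet i}_j(\bd)=\frac{(E-1)!}{V!}\sum_{t=0}^{d_i-2}t\,(j+1-d_i+t)\,K_{k-t}(\bd\setminus i),
\end{equation}
where $\bd\setminus i$ is the sequence $\bd$ without its $i$-th term.
\end{thm}

With $d_0=j$, the number $K_k(\bd)$ counts the semistandard Young tableaux of shape $(V-2,V-2)$ and content $(d_0-2,\dots,d_\ell-2)$; see Section~\ref{sectab}. Formula~\eqref{formula} is therefore~\eqref{slicings} with a Kostka number in place of the product, and it holds with no parity condition on the individual degrees.

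The closest earlier result is due to Bousquet-M\'elou, Fusy and Raschel~\cite{BFR20}. Using the encoding by quadrant walks of Kenyon, Miller, Sheffield and Wilson~\cite{KMSW19}, they expressed the generating function with arbitrary degree weights as the nonnegative part of an explicit series. To our knowledge, \eqref{formula} has not been stated before. It can also be extracted from their series, and we do so in Section~\ref{sectwo} in order to allow longer left boundaries. Formula~\eqref{formulamarked} gives the mean left length of a face, a parameter that their series does not record.

\paragraph{Combinatorial identities.}
The identities proved in~\cite[Propositions~1--3]{BFL24} are, for $k\ge1$ and $j\ge2$ ($j\ge3$ in the last one),
\begin{align}
k\,T_{k,j}&=\Big(1-\frac2{j+1}\Big)(3k+2j-4)\,T_{k-1,j+1},\label{eqt}\\
k\,B_{k,\ell,j}&=\Big(1-\frac2{j+1}\Big)(k+\ell-2)\,B_{k-1,\ell,j+1},\label{eqb}\\
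k\,S_{k,j}&=\Big(1-\frac3{j+1}\Big)(2k+j-3)\,S_{k-1,j+1}.\label{eqs}
\end{align}
We will derive Theorem~\ref{thmformula} from the following common generalization of~\eqref{eqt} and~\eqref{eqb}. Here $\be_i$ is the $i$-th unit vector.

\begin{thm}[Growth identity]\label{thmgrowth}
Let $j\ge2$. If $d_i\ge3$, then
\begin{equation}\label{onestep}
B_j^{\bullet i}(\bd)=B_{j+1}^{\bullet i}(\bd-\be_i)+\Big(1-\frac{d_i-1}{j+1}\Big)B_{j+1}(\bd-\be_i).
\end{equation}
Consequently, for every $\bd$,
\begin{equation}\label{growth}
k\,B_j(\bd)=\sum_{i=1}^\ell\sum_{s=1}^{d_i-2}\Big(1-\frac{d_i-s}{j+s}\Big)B_{j+s}(\bd-s\be_i).
\end{equation}
\end{thm}

\paragraph{Bijective interpretation.}
Proposition~\ref{propbij} realizes~\eqref{onestep} by an explicit bijection, computable in polynomial time. The same approach applies to~\eqref{eqt}--\eqref{eqs}. Write $I_n=\{0,\dots,n-1\}$. A superscript~$\bullet$ indicates a marked internal vertex. A superscript~$\ed$ indicates a marked edge, which is arbitrary for~$\cT$, has internal faces on both sides for~$\cB$, and has an internal face on its right for~$\cS$. These edges are counted by the factors $3k+2j-4$, $k+\ell-2$ and $2k+j-3$ above.

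\begin{thm}[Effective bijections]\label{thmeff}
For $k\ge1$, there are explicit bijections
\begin{align*}
I_{j+1}\times\cT^\bullet_{k,j}&\longrightarrow I_{j-1}\times\cT^{\ed}_{k-1,j+1}&&(j\ge2),\\
I_{j+1}\times\cB^\bullet_{k,\ell,j}&\longrightarrow I_{j-1}\times\cB^{\ed}_{k-1,\ell,j+1}&&(j\ge2,\ \ell\ge1),\\
I_{j+1}\times\cS^\bullet_{k,j}&\longrightarrow I_{j-2}\times\cS^{\ed}_{k-1,j+1}&&(j\ge3).
\end{align*}
On maps with $E$ edges, each consists of one slit-slide-sew operation and $\cO(E)$ rerootings. These bijections and their inverses are computable in $\cO(E^2)$ operations.
\end{thm}

Correspondences between these sets follow from~\cite[Remarks~2 and~3]{BFL24}, by composing searches along orbits whose length is not controlled. In~\cite[Remark~5]{BFL24}, the lack of an effective one is identified as the obstacle to random growth without rejection. Theorem~\ref{thmeff} removes this obstacle.

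\subsection{Organization of the paper}

Section~\ref{secsss} recalls the slit-slide-sew bijection. In Section~\ref{secbr}, we introduce the winding functions and prove Theorems~\ref{thmgrowth} and~\ref{thmeff}. Section~\ref{secbase} treats the base case and solves the recursion, which proves Theorem~\ref{thmformula}. Tableaux, longer left boundaries and random generation are discussed in Section~\ref{secconc}.

\section{Slit-slide-sew bijection}\label{secsss}

The material of this section comes from~\cite[Section~2]{BFL24}.

\paragraph{Boundary-reaching edges.}
The \emph{rightmost path} from a vertex $v\neq\rS$ follows rightmost outgoing edges until it arrives at~$\rN$. An edge is \emph{boundary-reaching} if the rightmost path from its head contains an external vertex other than~$\rN$. The root edge is never boundary-reaching.

\paragraph{The construction.}
Let $v$ be an internal vertex of~$\m$. Let $e_0$ be its rightmost incoming edge, and let $e_1,\dots,e_n$ be the edges of the rightmost path from $v$, stopped at its first external vertex. Cut the map along $e_1,\dots,e_n$, from the face on the right of~$v$ to the external face. Then glue the right copy of $e_1$ to $e_0$ and, for $2\le r\le n$, the right copy of $e_r$ to the left copy of $e_{r-1}$. The left copy of $e_n$ becomes an external edge. We denote by $\Phi(\m,v)$ the resulting map, marked at the edge that comes from~$e_0$.

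\begin{thm}[{\cite[Theorem~6]{BFL24}}]\label{thmsss}
The mapping $\Phi$ is a bijection from the bipolar oriented maps with a marked internal vertex to those with a marked boundary-reaching edge having an internal face on its right. It increases the external degree by one and decreases the number of internal vertices by one. The face on the right of the marked vertex becomes the face on the right of the marked edge, and its left length drops by one. All other left and right lengths of internal faces are unchanged.
\end{thm}

The inverse $\Psi$ cuts along the marked edge continued by the rightmost path, and slides in the other direction. Both mappings take linear time.

\paragraph{Specializations.}
Face labels can be carried through the construction, which gives the following.

\begin{corol}\label{corlab}
If $d_i\ge3$, then $\Phi$ is a bijection from $\cB_j^{\bullet i}(\bd)$ to the set of pairs $(\m,e)$, where $\m\in\cB_{j+1}(\bd-\be_i)$ and $e$ is a boundary-reaching edge on the left path of~$f_i$.
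\end{corol}

Similarly~\cite[Corollaries~7 and~8]{BFL24}, $\Phi$ maps $\cT^\bullet_{k,j}$, $\cB^\bullet_{k,\ell,j}$ and $\cS^\bullet_{k,j}$ bijectively onto the elements of $\cT^\ed_{k-1,j+1}$, $\cB^\ed_{k-1,\ell,j+1}$ and $\cS^\ed_{k-1,j+1}$ whose marked edge is boundary-reaching. For quasi-triangulations, it is understood that the face of degree~$2$ created by $\Phi$ is collapsed onto the marked edge.

\section{Winding functions and boundary-reaching edges}\label{secbr}

\subsection{From coboundaries to bijections}

Let $\sigma$ be a permutation of a finite set~$X$. For a function $H$ on~$X$, write $\Delta H=H\circ\sigma-H$. If $g-\mu=\Delta H$ for a constant~$\mu$, then $g$ has average $\mu$ on each orbit. This is a known way of proving homomesy results~\cite{PR15,DHPP23}. We use $H$ to obtain a bijection as well.

\begin{lem}\label{lemtransfer}
Let $\mu\ge1$ be an integer, and let $g,H\colon X\to\Z$ satisfy $g\ge0$ and $g-\mu=\Delta H$. For $x\in X$ and $0\le u<g(x)$, write $H(x)+u=\mu t+u'$ with $t\in\Z$ and $u'\in I_\mu$. Then
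\[
(x,u)\longmapsto(\sigma^tx,u')
\]
is a bijection from $\{(x,u):0\le u<g(x)\}$ to $X\times I_\mu$. It can be computed, and so can its inverse, with one evaluation of~$H$ and $\cO\big(1+(\max|H|+\max g)/\mu\big)$ evaluations of $\sigma^{\pm1}$ and~$g$.
\end{lem}

\begin{proof}
Fix $(y,u')\in X\times I_\mu$ and set $U_s=\mu s+H(\sigma^sy)$ for $s\in\Z$. We have $U_{s+1}-U_s=g(\sigma^sy)\ge0$, and $U_s\to\pm\infty$ as $s\to\pm\infty$. The intervals $[U_s,U_{s+1})$ therefore partition~$\Z$.

A pair $(x,u)$ is sent to $(y,u')$ if and only if $x=\sigma^sy$ and $u=u'-U_s$ for some integer~$s$, namely $s=-t$. The constraint $0\le u<g(x)$ then reads $U_s\le u'<U_{s+1}$, which holds for exactly one~$s$. This proves bijectivity. To find~$s$, start from $U_0=H(y)$ and move along the orbit, forward if $u'\ge U_0$ and backward otherwise, updating $U_s$ by means of~$g$. Finally, $|s|=|t|\le1+(\max|H|+\max g)/\mu$.
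\end{proof}

\subsection{Rerooting operator for bipolar oriented maps}\label{secrerootb}

From now on in this section, $J\ge3$ denotes the external degree. In the applications, $J=j+1$.

\paragraph{Rerooting operator.}
Let $w$ be the vertex preceding $\rN$ on the right boundary of~$\m$, and let $A$ be the set of vertices from which a directed path, possibly empty, leads to~$w$. We recall two facts from~\cite[Sections~2.2 and~3.1]{BFL24}, the second of which goes back to~\cite{FOR95}.
\begin{itemize}
\item An edge is boundary-reaching if and only if its head is in~$A$.
\item Reverse all the edges that are not boundary-reaching, and take as the new root the external edge now going from $\rN$ to~$w$. The result $\sigma(\m)$ is a bipolar oriented map, and $\sigma$ is a bijection.
\end{itemize}
Thus $\sigma$ moves the root one step clockwise around the map. It changes neither the underlying map nor the external face, so it also acts on maps with labels or marks.

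Both $\sigma$ and $\sigma^{-1}$ take linear time. For the inverse, note that in $\sigma(\m)$ the former source is the second vertex of the right boundary, and $A$ is the set of vertices reachable from it. The reversed edges are those whose tail is now outside~$A$.

We call an internal face \emph{active} if its top is not in~$A$.

\begin{lem}\label{lemface}
If an internal face $f$ is not active, then $\sigma$ reverses none of its edges. If $f$ is active, then $\sigma$ reverses every edge of its left path, and the top corner of $f$ in $\m$ is its bottom corner in $\sigma(\m)$.
\end{lem}

\begin{proof}
From every vertex of $f$, a directed path leads to the top. If the top is in $A$, then so are all these vertices, and no edge of $f$ is reversed.

Assume that $f$ is active. The two edges of $f$ arriving at the top are then reversed, so the top corner becomes the bottom corner. Moreover, the rightmost path from an interior vertex of the left path follows that path to the top, and meets only internal vertices before the top. Since the last edge of the left path is not boundary-reaching, none of its edges is.
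\end{proof}

\paragraph{Local relations.}
A \emph{dart} is an edge together with one of its two directions, regardless of the orientation carried by the map. The dart opposite to $a$ is denoted by~$\bar a$. A dart is \emph{terminal} if it has the external face on its left, so the $J$ terminal darts are the possible positions of the root. If $a$ has an internal face on its right, its \emph{successor} is the dart that follows it along the contour of this face, with the face still on the right.

We use the following functions of~$\m$.
\begin{itemize}
\item For a dart $a$, we set $o_a=1$ if its edge is oriented as $a$, and $o_a=0$ otherwise.
\item We set $\psi_a=1$ if $o_a=1$ and the edge is not boundary-reaching, and $\psi_a=0$ otherwise.
\item For a corner $c$ of an internal face, we set $\beta_c=1$ if $c$ is the bottom corner, and $\beta_c=0$ otherwise.
\item For a terminal dart $a$, we let $\alpha_a\in I_J$ be such that the root is $\alpha_a+1$ steps after $a$ in clockwise order. In particular, $\alpha_a=J-1$ exactly when $a$ is the root.
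\end{itemize}

\begin{lem}\label{lemlocal}
The following relations hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every dart $a$, we have $\psi_a-\psi_{\bar a}=-\Delta o_a$.
\item If $a'$ is the successor of $a$ and $c$ is the corner between them, then $\psi_a-\psi_{a'}=\Delta\beta_c$.
\item If $a$ is terminal, then $J\psi_a-1=-\Delta\alpha_a$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The operator $\sigma$ changes $o_a$ from $1$ to $0$ exactly when $\psi_a=1$, and from $0$ to $1$ exactly when $\psi_{\bar a}=1$.

(ii) Let $f$ be the face on the right of $a$ and~$a'$. Then $o_a=1$ means that $a$ is on the left path of~$f$, and likewise for~$a'$. If $f$ is not active, both sides vanish by Lemma~\ref{lemface}. If $f$ is active, the same lemma gives $\psi_a-\psi_{a'}=o_a-o_{a'}$. This equals $1$ if $c$ is the top corner, $-1$ if $c$ is the bottom corner, and $0$ otherwise. The same is true of $\Delta\beta_c$, because the top corner becomes the bottom corner.

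(iii) The edges of the right boundary are oriented with the external face on their right, and the root is not boundary-reaching. Hence $\psi_a=1$ exactly when $a$ is the root. In that case $\Delta\alpha_a=1-J$, and otherwise $\Delta\alpha_a=1$.
\end{proof}

\paragraph{Winding function.}
A \emph{chain} from a dart $a$ is a sequence $a=a_0,\dots,a_D$ of darts in which $a_D$ is terminal and each $a_{r+1}$ is the opposite or the successor of~$a_r$. Chains exist because the dual graph is connected. The \emph{canonical chain} is the shortest one, ties being broken lexicographically with ``opposite'' before ``successor''. A breadth-first search finds it in linear time, and $D+1\le2E$ since its darts are distinct. It depends only on the underlying map, the external face and~$a$. In particular, it is the same for $(\m,a)$ and $(\sigma(\m),a)$.

Along the canonical chain, set $\eta_r=-o_{a_r}$ if $a_{r+1}=\bar a_r$. Otherwise set $\eta_r=\beta_c$, where $c$ is the corner between $a_r$ and $a_{r+1}$. The \emph{winding function} of $a$ is
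\[
W_a=-\alpha_{a_D}+J\sum_{r=0}^{D-1}\eta_r.
\]

\begin{prop}\label{propwind}
For every dart $a$, we have $J\psi_a-1=\Delta W_a$ and $|W_a|\le2JE$.
\end{prop}

\begin{proof}
By Lemma~\ref{lemlocal}, $\psi_{a_r}-\psi_{a_{r+1}}=\Delta\eta_r$ for $r<D$, and $J\psi_{a_D}-1=-\Delta\alpha_{a_D}$. Add to the last relation $J$ times the sum of the others. The bound follows from $|W_a|\le J(D+1)$.
\end{proof}

\begin{rem}
Averaging the relations for $a$ and $\bar a$ over an orbit gives back~\cite[Lemma~10]{BFL24}: an edge fails to be boundary-reaching for a proportion $2/J$ of each orbit. Our argument follows the proof of that lemma in propagating information from the boundary. Working with darts lets us count the edges on one side of a given face. Keeping track of $W_a$ tells how far along the orbit one has to go.
\end{rem}

\paragraph{The growth bijection.}
Fix $j\ge2$, a sequence $\bd$ and an index $i$ with $d_i\ge3$. Let $\cE$ be the set of pairs $(\m,e)$, where $\m\in\cB_{j+1}(\bd-\be_i)$ and $e$ is an edge of~$f_i$. Let $\cL\subseteq\cE$ be the set of those where $e$ is on the left path of~$f_i$. In both cases, $a$ denotes the dart of $e$ having $f_i$ on its right.

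\begin{prop}\label{propbij}
The mapping
\[
(u,\m,e)\longmapsto
\begin{cases}
\big(u,\Psi(\m,e)\big)&\text{if $e$ is boundary-reaching,}\\[1mm]
\big(\sigma^{W_a(\m)+u}(\m),e\big)&\text{otherwise}
\end{cases}
\]
is a bijection from $I_{j+1}\times\cL$ to $\big(I_{j+1}\times\cB^{\bullet i}_j(\bd)\big)\sqcup\cE$. This mapping and its inverse are computable in $\cO(E^3)$ operations.
\end{prop}

\begin{proof}
By Corollary~\ref{corlab}, the first line is a bijection onto $I_{j+1}\times\cB^{\bullet i}_j(\bd)$. The pairs concerned by the second line are the elements of $\cE$ for which $\psi_a=1$. The operator $\sigma$ permutes~$\cE$. By Proposition~\ref{propwind}, Lemma~\ref{lemtransfer} applies with $X=\cE$, $g=(j+1)\psi_a$, $\mu=1$ and $H=W_a$. It shows that the second line is a bijection onto~$\cE$, which uses $\cO(jE)$ rerootings. Each of them takes time $\cO(E)$, and $j\le E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmgrowth}]
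By~\eqref{marked}, $|\cL|=B^{\bullet i}_{j+1}(\bd-\be_i)+B_{j+1}(\bd-\be_i)$. Also $|\cE|=(d_i-1)B_{j+1}(\bd-\be_i)$. Proposition~\ref{propbij} thus gives~\eqref{onestep}. A face of degree~$2$ has left length~$1$, so no vertex has it on its right. Applying~\eqref{onestep} until $f_i$ has degree~$2$, we get
\begin{equation}\label{iterated}
B_j^{\bullet i}(\bd)=\sum_{s=1}^{d_i-2}\frac{j+2s-d_i}{j+s}\,B_{j+s}(\bd-s\be_i),
\end{equation}
which also holds when $d_i=2$. Summing over $i$ gives~\eqref{growth}.
\end{proof}

\paragraph{Specializations.}
Suppose that all the $d_i$ equal~$3$. Then only $s=1$ occurs in~\eqref{growth}, and $B_j(\bd)=\ell!\,T_{k,j}$. Collapsing the face of degree~$2$ onto a marked edge gives $B_{j+1}(\bd-\be_i)=(\ell-1)!\,(3k+2j-4)\,T_{k-1,j+1}$. This yields~\eqref{eqt}.

Next, sum~\eqref{onestep} over all $i$ and all $\bd$, with $k$, $\ell$, $j$ fixed. On the right-hand side, each labeling of a map of $\cB_{k-1,\ell,j+1}$ contributes
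\[
\sum_{i=1}^\ell\Big(L_i-\frac{\deg f_i}{j+1}\Big)=k+\ell-1-\frac{2(k+\ell-2)+j+1}{j+1}=\Big(1-\frac2{j+1}\Big)(k+\ell-2).
\]
This yields~\eqref{eqb}.

\begin{proof}[Proof of Theorem~\ref{thmeff}, first two bijections]
Let $J=j+1$, and let $X$ be $\cT^\ed_{k-1,J}$ or $\cB^\ed_{k-1,\ell,J}$. This set is permuted by~$\sigma$. Let $a$ and $\bar a$ be the darts of the marked edge, and set
\[
g=J(1-\psi_a-\psi_{\bar a}),\qquad\mu=J-2,\qquad H=-W_a-W_{\bar a}.
\]
These functions are symmetric in $a$ and $\bar a$, hence well defined on~$X$. The function $g$ equals $J$ if the marked edge is boundary-reaching, and $0$ otherwise. By Proposition~\ref{propwind}, $g-\mu=\Delta H$. The required bijection is $\Phi$ followed by the bijection of Lemma~\ref{lemtransfer}. Since $|H|\le4JE$ and $\mu\ge J/3$, it uses $\cO(E)$ rerootings.
\end{proof}

\subsection{Rerooting operator for Schnyder woods}

\paragraph{Quasi-3-orientations.}
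We recall the setting of~\cite[Section~3.2]{BFL24}. Consider a simple map whose internal faces are triangles and whose external face is bounded by a cycle of length~$J$. A \emph{quasi-3-orientation} $\by$ consists of a terminal dart $(\rho_2,\rho_3)$, the root, and of an orientation of all the other edges. The vertices $\rho_2$ and $\rho_3$ have outdegree~$0$, the other external vertices have outdegree~$2$, and the internal vertices have outdegree~$3$.

Let $(\rho_3,z)$ be the next terminal dart. The \emph{separating path} is the directed path that starts with the outgoing edge of $z$ not leading to~$\rho_3$, and leaves exactly one outgoing edge on its right at each vertex it goes through. It is simple, ends at $\rho_2$, and splits the internal faces into a \emph{left region} and a \emph{right region}. The rerooting operator $\sigma$ reverses this path, orients the old root from $\rho_2$ to $\rho_3$, and makes $(\rho_3,z)$ the new, unoriented, root. It is a bijection. The reversed path leaves one outgoing edge on its left at each vertex, so $\sigma^{-1}$ is the mirror image of~$\sigma$. Both take linear time.

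We need two facts, established in~\cite{BFL24} in the proofs of Proposition~9 and Lemma~12 respectively.
\begin{enumerate}[label=(\textit{\alph*})]
\item\label{facta} The elements of $\cS^\ed_{k,J}$ are in bijection with the pairs $(\by,f)$, where $\by$ is a quasi-3-orientation with $k$ internal vertices and external degree~$J$, and $f$ is an internal face. The marked edge is boundary-reaching if and only if $f$ is in the left region. The bijection adds or removes one of the three trees of the Schnyder wood and reverses another one; it takes linear time.
\item\label{factb} Let $a$ be a terminal dart and $f$ the face on its right. Let $\by_0$ be rooted at $a$, and set $\by_t=\sigma^t(\by_0)$. There is $p\in\{1,\dots,J-2\}$ such that the edge of $a$ is oriented as $a$ in $\by_1,\dots,\by_p$, and as $\bar a$ in $\by_{p+1},\dots,\by_{J-1}$. Among $\by_0,\dots,\by_{J-1}$, the face $f$ is in the right region exactly for $\by_0$, $\by_p$ and $\by_{J-1}$.
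\end{enumerate}

\paragraph{Winding function.}
Let $\chi_f$ be the indicator that $f$ is in the right region. We define $o_a$, $\alpha_a$ and canonical chains as before, with $o_a=0$ on the unoriented root edge. For a terminal dart~$a$, let $\varepsilon_a$ be the indicator that $a$ is the root.

\begin{prop}\label{propwinds}
For every internal face $f$, there is an integer-valued function $W_f$, computable in linear time, such that $J\chi_f-3=\Delta W_f$ and $|W_f|=\cO(JE)$.
\end{prop}

\begin{proof}
First let $a$ be terminal, with $f$ on its right. We use the notation of~\ref{factb}, and write $\mathbf 1_t$ for the indicator of $\by_t$ among $\by_0,\dots,\by_{J-1}$. Then $\varepsilon_a=\mathbf 1_0$, $\Delta\varepsilon_a=\mathbf 1_{J-1}-\mathbf 1_0$ and $\Delta o_a=\mathbf 1_0-\mathbf 1_p$. Hence $\chi_f=3\varepsilon_a+\Delta\varepsilon_a-\Delta o_a$. Since $J\varepsilon_a-1=-\Delta\alpha_a$, we obtain
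\begin{equation}\label{sbound}
J\chi_f-3=\Delta\big(-3\alpha_a+J\varepsilon_a-Jo_a\big).
\end{equation}
This holds on the whole orbit, which is a union of such blocks of $J$ consecutive elements.

Next let $a$ have internal faces $f$ on its right and $f'$ on its left. These faces are in different regions exactly when the edge of $a$ is on the separating path, that is, when $\sigma$ reverses it. In that case, $f$ is in the right region if and only if $o_a=1$. Hence
\begin{equation}\label{scross}
\chi_f-\chi_{f'}=-\Delta o_a.
\end{equation}

Now let $f$ be any internal face, let $a$ be a dart having $f$ on its right, and let $a_0,\dots,a_D$ be its canonical chain. Only $a_D$ is terminal, so every $a_r$ has an internal face on its right. This face changes only when $a_{r+1}=\bar a_r$. By~\eqref{sbound} and~\eqref{scross}, the function
\[
W'_a=-3\alpha_{a_D}+J\varepsilon_{a_D}-Jo_{a_D}-J\sum_{r\,:\,a_{r+1}=\bar a_r}o_{a_r}
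\]
satisfies $\Delta W'_a=J\chi_f-3$ and $|W'_a|\le J(D+4)$. To avoid choosing a dart, we set $W_f=\big\lfloor\frac13\sum_aW'_a\big\rfloor$, the sum being over the three darts having $f$ on their right. The average $\frac13\sum_aW'_a$ has the integer increment $J\chi_f-3$ under~$\sigma$, so its integer part has the same increment.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmeff}, third bijection]
Let $J=j+1\ge4$, and identify $X=\cS^\ed_{k-1,J}$ with a set of pairs $(\by,f)$ by~\ref{facta}. Set $g=J(1-\chi_f)$, $\mu=J-3$ and $H=-W_f$. Then $g$ is $J$ times the indicator that the marked edge is boundary-reaching, and $g-\mu=\Delta H$. As before, we compose $\Phi$ with the bijection of Lemma~\ref{lemtransfer}. Since $\mu\ge J/4$, this uses $\cO(E)$ rerootings.
\end{proof}

\section{Base case and solution of the recursion}\label{secbase}

\begin{lem}\label{lembase}
If $k=0$, then $B_j(\bd)=(j+\ell-2)!/(j-1)!$.
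\end{lem}

\begin{proof}
A map without internal vertices is a rooted dissection of a $j$-gon, with parallel edges allowed. Such a dissection has exactly one bipolar orientation, since every edge must follow the order of the vertices along the right boundary. By duality, we are counting rooted plane trees with $j-1$ leaves and $\ell$ labeled nodes, node $i$ having $d_i-1$ children.

Reading such a tree in preorder gives a word made of $\ell$ distinct letters with values $d_i-2$ and $j-1$ identical letters with value~$-1$. There are $(j+\ell-1)!/(j-1)!$ words on these letters, all of total value $-1$ by~\eqref{euler}. By the cycle lemma~\cite[Section~5.3]{Sta99}, exactly one of the $j+\ell-1$ cyclic shifts of each word encodes a tree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmformula}]
We argue by induction on~$k$. For $k=0$, Formula~\eqref{formula} is Lemma~\ref{lembase}, since $K_0(\bd)=1$, and both sides of~\eqref{formulamarked} vanish.

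Let $k\ge1$. Write $b_i=d_i-2$ and $C=(E-1)!/V!$. Replacing $(j,\bd)$ with $(j+s,\bd-s\be_i)$ lowers $k$ by $s$ and preserves $V$ and~$E$. Thus, for $1\le s\le b_i$,
\[
B_{j+s}(\bd-s\be_i)=(j+s)\,C\,K_{k-s}(\bd-s\be_i).
\]
This is the induction hypothesis if $s\le k$, and both sides vanish if $s>k$. Substituting in~\eqref{iterated}, we get
\[
B^{\bullet i}_j(\bd)=C\,[q^k]\ (1-q)\Big(\sum_{s=1}^{b_i}(j-2-b_i+2s)\,q^sP_{b_i-s}(q)\Big)\prod_{h\ne i}P_{b_h}(q).
\]
For $0\le t\le b_i$, the coefficient of $q^t$ in the sum is
\[
\sum_{s=1}^t(j-2-b_i+2s)=t\,(j-1-b_i+t).
\]
This proves~\eqref{formulamarked}.

It remains to sum over~$i$. Let $\Pi_r$ be the set of integer vectors $\bt=(t_1,\dots,t_\ell)$ with $0\le t_i\le b_i$ and $\sum_it_i=r$. Set
\[
c_r=|\Pi_r|,\qquad w_r=\sum_{\bt\in\Pi_r}\sum_{i=1}^\ell t_i(b_i-t_i),
\]
so that $K_r(\bd)=c_r-c_{r-1}$. Since $t(j-1-b+t)=(j-1)t-t(b-t)$, Equations~\eqref{marked} and~\eqref{formulamarked} give
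\begin{equation}\label{almost}
\frac{k\,B_j(\bd)}{C}=(j-1)\big(k\,c_k-(k-1)\,c_{k-1}\big)-(w_k-w_{k-1}).
\end{equation}
For each $i$, the change of variable $\bt\mapsto\bt-\be_i$ shows that
\[
\sum_{\bt\in\Pi_k}t_i(b_i-t_i+1)=\sum_{\bt\in\Pi_{k-1}}(t_i+1)(b_i-t_i),
\]
because the terms with $t_i=0$ on the left and those with $t_i=b_i$ on the right vanish. Summing over $i$ and using $\sum_ib_i=2k+j-2$, we find
\[
w_k+k\,c_k=w_{k-1}+(k+j-1)\,c_{k-1}.
\]
The right-hand side of~\eqref{almost} is therefore
\[
jk\,c_k-\big((j-1)(k-1)+k+j-1\big)c_{k-1}=jk\,(c_k-c_{k-1}).
\]
Dividing by $k$ gives~\eqref{formula}.
\end{proof}

\begin{rem}
The double counting in the last step is the trace of the $\mathfrak{sl}_2$ commutation relation on a product of chains, as in~\cite{Pro82}. The resulting recursion for Kostka numbers is a relative of Freudenthal's multiplicity formula.
\end{rem}

\section{Concluding remarks}\label{secconc}

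\subsection{Tableau interpretation of the formula}\label{sectab}

\paragraph{Schur polynomials.}
In the variables $x_1,\dots,x_\ell$, the Jacobi--Trudi identity~\cite[Section~7.16]{Sta99} reads $s_{(k+j-2,k)}=h_{k+j-2}h_k-h_{k+j-1}h_{k-1}$. The coefficient of $\prod_ix_i^{d_i-2}$ on the right is $c_k-c_{k-1}$. Hence $K_k(\bd)$ counts the semistandard tableaux of shape $(k+j-2,k)$ and content $(d_1-2,\dots,d_\ell-2)$. Completing the second row with $j-2$ copies of a new largest letter gives the rectangular tableaux of the introduction, as Kostka numbers are symmetric in the content. Formula~\eqref{formula} thus takes the following form.

\begin{corol}\label{corschur}
For $k\ge0$, $\ell\ge1$ and $j\ge2$, summing over the sequences $\bd$ that satisfy~\eqref{euler},
\[
\sum_{\bd}B_j(\bd)\prod_{i=1}^\ell x_i^{d_i-2}=j\,\frac{(k+j+\ell-2)!}{(k+j)!}\ s_{(k+j-2,k)}(x_1,\dots,x_\ell).
\]
\end{corol}

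\paragraph{Examples.}
For $\ell=2k+j-2$, the coefficient of $x_1\cdots x_\ell$ gives~\eqref{nbt} by the hook length formula. Setting all the $x_i$ to $1$ gives~\eqref{nbb} by the hook content formula. In both cases one divides by $\ell!$ to forget the labels. Likewise, the number of bipolar oriented quadrangulations of a digon with $k\ge1$ internal vertices is
\[
\frac{2\,(2k)!}{k!\,(k+2)!}\ [q^k]\,(1-q)(1+q+q^2)^k.
\]
The first values are $0,1,2,14,72$, in agreement with the recurrence in~\cite[Section~1]{BFR20}.

\subsection{Longer left boundaries}\label{sectwo}

We now drop the root edge and only require $\rS$ and $\rN$ to be on the external face. This face is then bounded by two directed paths from $\rS$ to $\rN$, which may touch. Let $B_{p,r}(\bd)$ be the number of such oriented plane maps whose left boundary has length $p\ge1$, whose right boundary has length $r\ge1$, and whose internal faces are labeled and have degrees~$\bd$. We allow $\ell=0$ here. These maps have $E=\frac12(p+r+\sum_id_i)$ edges and $V=E-\ell+1$ vertices, and $B_{1,j-1}(\bd)=B_j(\bd)$. The next result does not use our bijections. We derive it from~\cite{BFR20}, which also gives a second proof of~\eqref{formula}.

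\begin{prop}\label{proptwo}
If $p+r+\sum_id_i$ is even, then
\[
B_{p,r}(\bd)=\frac{(E-1)!}{V!}\sum_{a=1}^pa\,(p+r+1-a)\,K_{V-1-p-r+a}(\bd).
\]
\end{prop}

\begin{proof}
Let $\bar x=1/x$. Let $Y$ be the power series in $z_0,z_1,\dots$, with Laurent polynomials in $x$ as coefficients, defined by $Y=x+\sum_{b\ge0}z_b\sum_{t=0}^b\bar x^tY^{b-t+1}$. Give weight $z_b$ to each internal face of degree $b+2$. By~\cite[Section~3]{BFR20}, with the edge variable set to~$1$, the generating function of the unlabeled maps with boundary lengths $p$ and $r$ is
\begin{equation}\label{bfr}
[x^{r-1}]\ \bar x\,\Big(\sum_{a=1}^pY^a\,\bar x^{\,p-a}\Big)\Big(1-\bar x^2+\sum_{b\ge0}(b+1)\,z_b\,\bar x^{\,b+2}\Big).
\end{equation}
Write $b_i=d_i-2$. For $F\subseteq\{1,\dots,\ell\}$, let $\partial_F$ be the operator $\prod_{i\in F}\partial/\partial z_{b_i}$ followed by evaluation at $z=0$. Then $B_{p,r}(\bd)$ is obtained by applying $\partial_{\{1,\dots,\ell\}}$ to~\eqref{bfr}.

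The series $Y^a$ counts the walks with steps $(1,-1)$, and $(-t,b-t)$ of weight $z_b$ for $0\le t\le b$, that reach height $-a$ for the first time at their last step. The variable $x$ records the final abscissa. Set $n_F=\sum_{i\in F}b_i$. If the parameters $t$ of the labeled steps sum to $\tau$, then there are $m=a+n_F-\tau$ steps $(1,-1)$. By the cycle lemma, a proportion $a/(m+|F|)$ of the orderings of these steps are first-passage walks. Hence
\[
[x^{a+n_F-2\tau}]\ \partial_FY^a=a\,\frac{(m+|F|-1)!}{m!}\ [q^\tau]\prod_{i\in F}P_{b_i}(q).
\]

Fix $a$ and set $\tau=V-1-p-r+a$. Let $c_s$ and $c^{(i)}_s$ be the coefficients of $q^s$ in $\prod_hP_{b_h}$ and in $\prod_{h\ne i}P_{b_h}$. The three terms of the last factor of~\eqref{bfr} correspond to $m=V-1$, $m=V$ and $m=V$. Together they contribute
\[
a\,\frac{(E-1)!}{V!}\Big(V\,c_\tau-E\,c_{\tau-1}+\sum_{i=1}^\ell(b_i+1)\,c^{(i)}_{\tau-b_i-1}\Big).
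\]
The logarithmic derivative of $\prod_iP_{b_i}=(1-q)^{-\ell}\prod_i(1-q^{b_i+1})$ gives
\[
\sum_{i=1}^\ell(b_i+1)\,c^{(i)}_{\tau-b_i-1}=(\ell+\tau-1)\,c_{\tau-1}-\tau\,c_\tau.
\]
The expression in parentheses is thus $(V-\tau)(c_\tau-c_{\tau-1})=(p+r+1-a)\,K_\tau(\bd)$.
\end{proof}

Comparing this with~\eqref{formulamarked} shows that the face next to the root is selected in proportion to its mean right length.

\begin{corol}\label{corbias}
Let $\m$ be uniform in a nonempty set $\cB_j(\bd)$, and let $R_i$ be the right length of~$f_i$. The probability that $f_i$ is incident to the root edge is $\mathbb E[R_i]/(E-1)$.
\end{corol}

\begin{proof}
Deleting the root edge shows that $B_{d_i-1,j-1}(\bd\setminus i)$ maps have this property. By Proposition~\ref{proptwo} with $t=d_i-1-a$, this number is
\[
\frac{(E-2)!}{V!}\sum_{t=0}^{d_i-2}(d_i-1-t)(j+t)\,K_{k-t}(\bd\setminus i).
\]
On the other hand, $\sum_\m R_i(\m)=(d_i-1)B_j(\bd)-B_j^{\bullet i}(\bd)$ and $K_k(\bd)=\sum_{t=0}^{d_i-2}K_{k-t}(\bd\setminus i)$. We conclude by Theorem~\ref{thmformula} and the identity
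\[
j(d_i-1)-t(j+1-d_i+t)=(d_i-1-t)(j+t).\qedhere
\]
\end{proof}

We do not have a bijective proof of Corollary~\ref{corbias}, nor an analogue of Theorem~\ref{thmformula} for Schnyder woods.

\subsection{Random generation}

Theorem~\ref{thmeff} allows uniform maps to be grown without rejection. Given a uniform element of $\cT_{k-1,j+1}$, choose an edge and an element of $I_{j-1}$ uniformly and independently. Apply the inverse of the first bijection and forget the marks. The result is uniform in $\cT_{k,j}$, since all the maps of this set have $k$ internal vertices. The other two families are treated in the same way.

Starting from a uniform element of $\cT_{0,k+j}$, which R\'emy's procedure provides, we reach $\cT_{k,j}$ in $\cO\big(k(k+j)^2\big)$ operations in the worst case. For bounded $j$ this is $\cO(k^3)$, whereas the bound for the rejection sampler of~\cite[Section~5.3]{BFL24} is $\cO(k^4)$ in expectation. A single map can be sampled faster through tableaux, as explained there. The present procedure produces a whole sequence of uniform maps, in which each underlying map arises from the previous one by opening an edge and performing one slit-slide-sew operation.

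\end{document}
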